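# Sr₂V₃O₉ and Ba₂V₃O₉: bounds on the ordering temperature and the susceptibility upturn of weakly coupled spin-1/2 chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interchain exchange $J_\perp$ of Sr₂V₃O₉ and Ba₂V₃O₉ has been estimated with chain mean-field theory, for which no error bound was available. We prove a comparison theorem between one $S=\frac12$ Heisenberg chain and any unfrustrated square array of such chains, with interchain couplings of either sign and arbitrary spatial anisotropy. Combined with the known field-theory asymptotics of one chain, it gives $T_N\le CJ_\perp\sqrt{\ln(eJ/J_\perp)}$. Schulz's formula, including its logarithm, is thus an upper bound up to a constant factor. Without that input we obtain $T_N\le C\sqrt{JJ_\perp}$. The theorem also gives the Curie–Weiss form of the staggered-field upturn of $\chi(T)$, with a controlled error and a Weiss temperature fixed by the interchain exchange.

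PACS: 75.10.Jm, 75.40.Cx, 75.50.Ee

## I. Introduction

The exchange between the chains of a quasi one-dimensional magnet is seldom measured directly. It is usually inferred from the Néel temperature through the chain mean-field relation [1]

$$J_\perp=\frac{T_N}{1.28\sqrt{\ln(5.8J/T_N)}}.\tag{1}$$

Kaul et al. [2] identified Sr₂V₃O₉ (SVO) and Ba₂V₃O₉ (BVO) as Heisenberg chains with $J=82$ K and $94$ K. From Eq. (1) they obtained $J_\perp\approx1.9$ K for SVO, while noting that its interchain couplings are far from isotropic. They also found a low-temperature upturn of $\chi(T)$, fitted it by a Curie–Weiss term with a free Weiss temperature $\theta$, and tentatively ascribed it to a field-induced staggered field [3]. Later work examined the anisotropic exchange in SVO by ESR [4] and chain segmentation in BVO [5]. Neutron scattering confirmed the chain picture for SVO [6].

Equation (1) has since been refined by fluctuation and cluster corrections [7]. Quantum Monte Carlo calculations on the cubic lattice, down to $J_\perp/J=0.01$, support its form with changed constants [8]. Chain mean-field theory has also been applied to chains in a staggered field [9]. None of these treatments bounds the neglected terms.

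For Ising systems such bounds follow from the Simon–Lieb inequality [10]. This inequality was recently proved for the spin-½ XY model [11], but we know of no version for isotropic quantum spins. Nor do we know of an earlier proof of any power-law bound on $T_N(J_\perp)$ in that case.

We obtain such bounds here from the quantum Lee–Yang theorem [12]. Deriving correlation inequalities from Lee–Yang theorems goes back to Newman [13], and the quantum theorem has recently been used to prove gaps in a field [14]. Our additions are a bound on all spin cumulants in terms of two-point functions, and an expansion that removes the short-distance logarithms of the Heisenberg chain.

## II. Structure and model

In SVO the calculated couplings in the two transverse directions differ by orders of magnitude [2], and the stronger one appears to be ferromagnetic [6]. We therefore allow both signs and any relative size:

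$$H=J\sum_{i,n}\mathbf S_{i,n}\cdot\mathbf S_{i,n+1}+\sum_{\langle ik\rangle,n}J_{ik}\,\mathbf S_{i,n}\cdot\mathbf S_{k,n}.\tag{2}$$

The chains are rings of even length, labelled by the sites $i$ of a finite periodic square lattice. We put $J_\perp=\max|J_{ik}|\le J$. The couplings are *unfrustrated*: there are signs $\eta_i$ with $\eta_i\eta_kJ_{ik}\le0$. In terms of $\mathbf s_{i,n}=\eta_i(-1)^n\mathbf S_{i,n}$, every bond is a negative multiple of $\mathbf s\cdot\mathbf s'$ or vanishes.

We set $J=k_B=1$ and take $\beta=1/T\ge1$. The exchange $J$ enters the proofs only through the number $A$ below, so $T>J$ is covered by using $T$ as the energy unit. The letters $C,c$ denote positive absolute constants.

For space-time points $x=(i,n,\tau)$ and $y=(k,n',\tau')$ let

$$G(x,y)=\langle\mathcal T s^z(x)s^z(y)\rangle,\qquad \rho(x,y)=1+|n-n'|+|\tau-\tau'|,$$

with periodic distances. Integrals over points include the sum over sites. On one chain the region $\rho\le r$ has volume at most $Cr^2$. A *link* $e=(u,v)$ is an interchain bond at a given time, and $O(e)=\mathbf s(u)\cdot\mathbf s(v)$.

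Let $G_0$ be the correlation function of decoupled chains, and $\chi_0=\int G_0\,dy$ their staggered susceptibility. We define $A=A(T)$ as the smallest number such that, on one chain,

$$G_0(x,y)\le A\,\rho^{-1}(1+\rho/\beta)^{-8}.\tag{3}$$

For long chains, bosonization and the renormalization group [15] give $G_0\le C\sqrt{\ln(e\beta)}\,\rho^{-1}e^{-c\rho/\beta}$ and $\chi_0\asymp\beta\sqrt{\ln(e\beta)}$. Here $\asymp$ means equality up to constant factors. Hence

$$A\asymp T\chi_0\asymp\sqrt{\ln(eJ/T)}.\tag{4}$$

This is the standard single-chain result that also underlies Eq. (1). It is our only field-theoretical input, and the theorem of Sec. IV does not use it.

A weaker estimate follows rigorously from a complex rotation [16]. Let the sites of $x,y$ be a distance $d$ apart. Conjugate the trace for $\langle\mathcal TS^+(x)S^-(y)\rangle$ with $\exp\sum_n\gamma_nS_n^z$, where $\gamma_n$ changes by $1/\beta$ per bond up to distance $d$ from $y$ and is constant beyond. This extracts a factor $e^{-d/\beta}$ and lowers the Hermitian part of $H$ by at most $d[\cosh(1/\beta)-1]$. Trotter's formula and Hölder's inequality then give $G_0\le e^{-d/3\beta}$ at all times, so

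$$A\le C\beta.\tag{5}$$

## III. Theoretical techniques

We allow the interchain term to be $-\sum j(e)O(e)$, with any $j\ge0$ that is piecewise constant in time. The corresponding two-point function is $G_j$. Spin rotation symmetry is retained. Coinciding points have measure zero in our integrals and are ignored.

### A. Absence of zeros

A real polynomial is called *stable* if it has no zero when all variables lie in the open upper half-plane. Put $N(\alpha)=s^z+i\cos\alpha\,s^x+i\sin\alpha\,s^y$.

**Lemma 1.** For any distinct points $p$ and angles $\alpha_p$, the polynomial

$$Q(t)=\Big\langle\mathcal T\prod_p\big[1-it_pN_p(\alpha_p)\big]\Big\rangle_j\tag{6}$$

is real and stable.

*Proof.* By rotations through $\pi$, a correlator of $k$ spin components vanishes unless the numbers of $x$, $y$ and $z$ components all have the parity of $k$. Since $H$ is real, $\langle\mathcal T\prod N_p\rangle$ is then a real multiple of $i^k$. So $Q$ is real.

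For stability we follow Ref. [12]. Rotate the spins with $\eta_i(-1)^n=-1$ through $\pi$ about the $y$ axis, which only changes the sign of their $\alpha_p$. Encode a one-spin matrix $M$ by $\sum_{a,b=0,1}M_{ab}z^aw^b$, and likewise for two spins. A Trotter factor for one bond is proportional to

$$(1+z_1w_1)(1+z_2w_2)+\lambda(1+z_1z_2)(1+w_1w_2),\qquad\lambda\ge0,$$

with $z_2$ and $w_2$ exchanged for a ferromagnetic bond. This equals $D+w_2D^*$, where $D=1+\lambda+z_1(w_1+\lambda z_2)$ and $D^*=z_1z_2w_1D(1/z_1,1/z_2,1/w_1)$. In the open unit polydisc $D\ne0$, and $|D^*|\le|D|$ by the maximum principle. Hence the bond polynomial has no zero there.

With $z'=ie^{i\alpha}z$ and $w'=ie^{-i\alpha}w$, the insertion $1+hN(\alpha)$ is encoded by

$$\tfrac12(1+z')(1+w')\Big[\frac{1-z'}{1+z'}+\frac{1-w'}{1+w'}+h\Big].$$

This has no zero in the polydisc if $\operatorname{Re}h>0$.

Matrix products and the trace are obtained by Asano contractions $a_0+a_1z+a_2w+a_3zw\mapsto a_0+a_3\zeta$, followed by $\zeta\to1$. Contractions preserve the absence of zeros in the polydisc. By Hurwitz's theorem, the Trotter limit is therefore either zero-free for $\operatorname{Re}h_p>0$ or identically zero. At $h=0$ it is the partition function, which is positive because the bond matrices are nonnegative with positive diagonal. ∎

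### B. Cumulants

Let $Q$ be real, stable and affine in each variable, with $Q(0)=1$. Write $U(S)=-\prod_{p\in S}\partial_p\ln Q\,|_{t=0}$.

**Lemma 2.** Let $|S|=k$, and let $R\subset S$ have two or three elements. Suppose that positive numbers $w_{pq}=w_{qp}$ and $\sigma_v$ ($v\in S\setminus R$) satisfy

$$U(pq)\le w_{pq}^2,\qquad \sigma_vw_{pv}w_{vq}\le w_{pq}$$

for distinct indices. Then

$$|U(S)|\le16\,(4k^2)^k\,w(R)\prod_{v\in S\setminus R}\sigma_v^{-1},\tag{7}$$

where $w(pq)=w_{pq}^2$ and $w(pqr)=w_{pq}w_{qr}w_{rp}$.

*Proof.* Put $m_p=U(p)$. Replacing $Q$ by $\prod_p(1+m_pt_p)\,Q\big(t_p/(1+m_pt_p)\big)$ preserves stability and all cumulants of order at least two. It also removes the linear terms, so we may assume that these are absent.

Setting all but two variables to zero leaves the stable polynomial $1-U(pq)t_pt_q$. Therefore $U(pq)\ge0$, which is the Rayleigh inequality [17]. Put $\psi_{pq}=\sqrt{U(pq)}$.

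Now fix $t_v=t$ at a real value. The resulting polynomial is again stable, with constant term 1. Its cumulants $U^t(S')$ are polynomials in $t$ of degree at most $|S'|$, with derivative $U(S'\cup v)$ at $t=0$. In particular,

$$U^t(pq)=U(pq)+t\,U(pqv)+t^2U(pv)U(qv)\ge0\tag{8}$$

for all real $t$. The discriminant gives

$$|U(pqv)|\le2\psi_{pq}\psi_{pv}\psi_{qv},\qquad \psi^t_{pq}\le\psi_{pq}+|t|\psi_{pv}\psi_{qv}.$$

Eliminate the elements of $S\setminus R$ one at a time, using $|t|\le\sigma_v/4k$ and removing the linear terms after each step. As long as $\psi\le2w$, a step increases $\psi_{pq}$ by at most $w_{pq}/k$. Thus $\psi\le2w$ throughout.

Bernstein's inequality states that $|f'(0)|\le(\deg f)\,t_0^{-1}\max_{|t|\le t_0}|f|$. Each step therefore costs a factor $4k^2/\sigma_v$. The remaining cumulant on $R$ is at most $16w(R)$. ∎

For Eq. (6), $U(pq)=[1-\cos(\alpha_p-\alpha_q)]G_j(p,q)$, so $G_j\ge0$. Each spin component is a combination of two $N$'s with coefficients of modulus $\frac12$. Hence Eq. (7) holds for time-ordered cumulants of arbitrary spin components whenever $w_{pq}^2\ge2G_j(p,q)$.

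For four points, choose $\sigma_v=\min w_{pq}/(w_{pv}w_{vq})$ and let $w^2$ decrease to $2G_j$. This gives

$$|U(xyuv)|\le C\max_{\text{cycles}}\ \prod_{(pq)\in\text{cycle}}G_j(p,q)^{1/2},\tag{9}$$

where the maximum is over the three cycles through all four points.

### C. Response to interchain links

The derivative

$$K_j(e_0,\dots,e_m)=\frac{\delta^{m+1}G_j(x,y)}{\delta j(e_0)\cdots\delta j(e_m)}$$

is the joint cumulant of $s^z(x)s^z(y),O(e_0),\dots,O(e_m)$. From now on $D_m$ denotes any factor bounded by $(m+2)^{C(m+1)}$.

**Lemma 3.** Suppose that $2G_j(p,q)\le\max(\sigma_a,\sigma_b)^{-2}$ for distinct ends $p\in e_a$, $q\in e_b$, including $a=b$. Let $\varphi^2=2G_j(x,y)$. Let $\Phi_x^2>0$ bound $2G_j(x,p)$ for all ends $p$, and define $\Phi_y$ likewise. If $\sigma_-$ and $\sigma_+$ are the smallest and largest $\sigma_a$, then

$$|K_j|\le D_m\,\sigma_-\big(\varphi\,\Phi_x\Phi_y+\sigma_+\Phi_x^2\Phi_y^2\big)\prod_a\sigma_a^{-2}.\tag{10}$$

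*Proof.* Give each end the scale of its link, and put

$$w_{pq}=\frac1{\max(\sigma_p,\sigma_q)},\quad w_{xp}=\Phi_x,\quad w_{yp}=\Phi_y,\quad w_{xy}=\varphi+\sigma_+\Phi_x\Phi_y.$$

These satisfy the conditions of Lemma 2 for every end $v$.

Expand each $O$ in components. A cumulant of products is a sum over those partitions of the $2m+4$ points that connect all $m+2$ pairs, with an ordinary cumulant for each block [18]. There are at most $D_m$ terms. Blocks of one point vanish, and the block $\{x,y\}$ is excluded by connectedness.

For a block $B$, let $\sigma_B^\mp$ be the smallest and largest scales of its ends, and let $\pi_B$ be the product of their inverse scales. Lemma 2 gives the following bounds, up to its numerical factor.

| Block contains | Choice of $R$ | Bound |
|---|---|---|
| neither $x$ nor $y$ | two ends of extreme scale | $\pi_B\,\sigma_B^-/\sigma_B^+$ |
| $x$ only (likewise $y$) | $x$, an end of smallest scale | $\pi_B\,\sigma_B^-\Phi_x^2$ |
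| $x$ and $y$ | $x,y$, an end of smallest scale | $\pi_B\,\sigma_B^-w_{xy}\Phi_x\Phi_y$ |

The $\pi_B$ multiply to $\prod_a\sigma_a^{-2}$. Take a shortest sequence of blocks leading from a link of scale $\sigma_-$ to a block containing $x$ or $y$. Consecutive blocks $B,B'$ touch a common link, so $\sigma_{B'}^-\le\sigma_B^+$. The scale factors along the sequence therefore multiply to at most $\sigma_-$. All other ratios are at most 1. A second block containing $x$ or $y$ contributes a scale of at most $\sigma_+$. ∎

## IV. Quasi one-dimensional behaviour and the Néel temperature

Define $L(r)=\ln(e+\beta/r)$, $W(x,y)=(1+\rho/\beta+|i-k|)^{-4}$ and

$$\Gamma(x,y)=A\,W^2\Big[\frac{\delta_{ik}}{\rho}+\frac{L(\rho)}{\beta}\Big].\tag{11}$$

Then $G_0\le\Gamma\le CAW^2/\min(\rho,\beta)$ and $\int\Gamma\,dy\le CA\beta$. The first-order interchain correction is

$$G_1(x,y)=\int de\,|J_e|\,\big[G_0(x,u)G_0(v,y)+G_0(x,v)G_0(u,y)\big].$$

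**Theorem.** There are absolute constants $\kappa_0,C>0$ with the following property. If $\kappa=J_\perp A(T)/T\le\kappa_0$, then for every system size and all $x,y$,

$$|G-G_0|\le C\kappa\,\Gamma,\tag{12}$$

$$|G-G_0-G_1|\le C\kappa^{3/2}\,\Gamma.\tag{13}$$

The proof is given in Sec. VI.

By Eq. (12), the equal-time correlations are absolutely summable, uniformly in the size. This excludes magnetic order at every wave vector. Order at temperature $T$ therefore requires

$$J_\perp\ge\kappa_0\,T/A(T),\tag{14}$$

with $A$ taken for long chains. With Eq. (5), this gives the unconditional bound $T_N\le C\sqrt{JJ_\perp}$. With Eq. (4), it gives $T_N\le CJ_\perp\sqrt{\ln(eJ/T_N)}$, and hence

$$T_N\le C\,J_\perp\sqrt{\ln(eJ/J_\perp)}.\tag{15}$$

Both the power of $J_\perp$ and the power of the logarithm are those of Eq. (1). The Monte Carlo results [8] indicate that neither can be improved.

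For an ordered compound such as SVO, Eq. (1) is thus a lower bound on the largest interchain coupling, up to a universal factor. This holds however anisotropic the couplings are and whichever sign they have. The converse fails in this generality, because decoupled planes never order at $T>0$ [19]. The absence of order in BVO does not by itself limit its largest interchain coupling.

## V. Low temperature $\chi(T)$ upturn

An alternating $g$ tensor couples the applied field to a pattern $\nu_i(-1)^n$ with $\nu_i=\pm1$. The upturn is proportional to the susceptibility $\chi_\nu$ of this pattern [3].

An alternating Dzyaloshinskii–Moriya interaction, together with its symmetric companion, takes the same form after a rotation of alternate spins [20]. The rotation leaves Eq. (2) exact if it is the same at both ends of each interchain bond. Otherwise it leaves small interchain anisotropies, which we do not treat.

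Multiply $G-G_0-G_1$ by $\nu_i\eta_i\nu_k\eta_k$, integrate over $y$, average over $x$, and use Eq. (13). This gives

$$\chi_\nu=\chi_0+\hat J\chi_0^2+O(A\beta\kappa^{3/2}),\qquad \hat J=-\overline{\textstyle\sum_kJ_{ik}\nu_i\nu_k},\tag{16}$$

where the bar is the average over chains $i$. By Eq. (4), $\chi_0\asymp A\beta$. For small $\kappa$ we may therefore invert Eq. (16):

$$\chi_\nu=\frac{T\chi_0}{T+\theta},\qquad \theta=-\big[\hat J+O(J_\perp\sqrt\kappa)\big]\,T\chi_0 .\tag{17}$$

Since $T\chi_0$ varies only logarithmically, this is the Curie–Weiss form fitted in Ref. [2]. The leading term is the mean-field expression, and the new content is the error bound, which is uniform as $T\to0$.

The Weiss temperature is thus determined by the interchain exchange. It is negative, and the upturn is enhanced, when that exchange favours the induced pattern. An example is ferromagnetic coupling between chains with equal $\nu_i$.

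As an illustration we take the value $\theta=-4.5$ K printed for SVO [2], and $T\chi_0\approx0.32\sqrt{\ln(5.8J/T)}\approx0.63$ at 10 K [1]. Then $\hat J\approx7$ K. Since $|\hat J|\le4J_\perp$, this requires $J_\perp\gtrsim1.8$ K, or about twice as much if only two neighbours contribute. The estimate does not use $T_N$, yet it is comparable with the 1.9 K from Eq. (1). It is an extrapolation, because $\hat J\chi_0\approx0.45$ at this temperature.

## VI. Cavity calculations

We now prove the theorem. Applied directly, Lemma 3 would involve the correlation between the two ends of a link, whose bound contains a factor $\ln\beta$ produced by nearby links. We remove these links and restore them on successively smaller scales.

The *cavity* of radius $r$ around $e$ is the set of links between the same two chains with $\rho\le r$ from $e$. It is empty for $r<1$.

### A. Three integrals

Let $\Gamma(x,e)$ be the larger value of $\Gamma$ at the two ends of $e$. Let $\Delta$ be a shift in $(n,\tau)$ of size at most $4\beta$. Then

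$$\int de\,\Gamma(x,e)^{1/2}\,\Gamma(y,e+\Delta)^{1/2}\le CA\beta\,W(x,y),\tag{18}$$

$$\int de\,\Gamma(x,e)\,\Gamma(y,e+\Delta)\le CA^2W(x,y)^2L\big(\rho(x,y-\Delta)\big).\tag{19}$$

To see this, note that the triangle inequality gives

$$W(x,e)W(y,e+\Delta)\le CW(x,y)\,[W(x,e)+W(y,e+\Delta)].$$

Cut each chain into cells of length about $\beta$. The cells form a three-dimensional array, over which $W$ is summable. Put $h=1/\min(\rho,\beta)$. On each cell, $\int h\le C\beta$ and $\int h(x,e)h(y,e+\Delta)\le CL(\rho(x,y-\Delta))$. Equations (18) and (19) follow.

If $x,y$ are the two ends of a link and its cavity of radius $r$ is excluded, then

$$\int_{e\notin\text{cavity}}de\,\Gamma(x,e)\Gamma(y,e)\le CA^2L(r).\tag{20}$$

Indeed, the term $1/\rho$ of Eq. (11) occurs in both factors only for links between the chains of $x$ and $y$. For these links $\rho>r$, and they contribute $CL(r)$. All other products contribute a constant.

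### B. Expansion

Fix $g\le J_\perp$, and assume for the moment that every $j$ with $0\le j\le g$ satisfies

$$G_j\le2\Gamma,\qquad G_j(u,v)\le2\frac A\beta L(r).\tag{21}$$

The second inequality is assumed whenever $j$ vanishes in the cavity of radius $r\le\beta$ around the link $(u,v)$.

Put $r_m=\beta e^{-m^2}$. Given $e_0,\dots,e_m$, let $j^\circ$ be $j$ set to zero in their cavities of radius $r_m$, and let $j_\lambda=j^\circ+\lambda(j-j^\circ)$. Then

$$K_j(e_0,\dots,e_m)=K_{j^\circ}(e_0,\dots,e_m)+\int_0^1\!d\lambda\int_{\text{cavities}}\!de\;j(e)\,K_{j_\lambda}(e_0,\dots,e_m,e).\tag{22}$$

Start from $G_j-G_0=\int_0^1d\lambda\int de_0\,j(e_0)K_{\lambda j}(e_0)$ and iterate Eq. (22). The iteration ends when $r_m<1$. The term of level $m$ has these properties:

- Each link $e_a$ carries a weight of at most $j(e_a)$.
- Each $e_a$ with $a\ge1$ lies within $r_{a-1}$ of an earlier link, between the same two chains. All links therefore lie within $2\beta$ of $e_0$.
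- $K$ is evaluated at a coupling $j'\le j$ that vanishes in all $m+1$ cavities of radius $r_m$.

Let $d_a\le\beta$ be the distance $\rho$ from $e_a$ to the nearest other link, with $d_0=\beta$ if $m=0$. Put $d_-=\min_ad_a$. By Eq. (21), $G_{j'}\le CA/\max(d_a,d_b)$ between different links, and $G_{j'}\le C(m+1)^2A/\beta$ across one link. Lemma 3 therefore applies with

$$\sigma_a^2=\frac{d_a}{C(m+1)^2A},\qquad\Phi_x^2=4\sum_a\Gamma(x,e_a).$$

Writing $\bar G=\sup_{j'\le j}G_{j'}(x,y)$, we obtain

$$|K_{j'}|\le D_mA^{m+1/2}\,\omega\,\Big[\bar G^{1/2}\Phi_x\Phi_y+(\beta/A)^{1/2}\Phi_x^2\Phi_y^2\Big],\qquad\omega=d_-^{1/2}\prod_ad_a^{-1}.\tag{23}$$

### C. Relative positions

The weight $\omega$ depends only on the $m$ relative positions of the links. We claim that its integral over them obeys

$$\int\omega\,\Lambda\le D_m\,\beta^{m-1/2}e^{-(m-1)^2/4}.\tag{24}$$

Here $\Lambda=1$, or $\Lambda=L(\rho(x,y-\Delta))$ with $\Delta$ the displacement between two different links. The case $m=0$ is immediate.

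For $m\ge1$, measure lengths in units of $\beta$ and put $\epsilon=1/[4(m+1)]$. Since $d_-\le e^{-(m-1)^2}$ and $d_-^{1/4}\le\prod_ad_a^\epsilon$,

$$\omega\le e^{-(m-1)^2/4}\prod_ad_a^{-(1-\epsilon)}.$$

Apply Hölder's inequality with exponents $1+\epsilon$ and $1+1/\epsilon$. The norm of $\Lambda$ is at most $C^m/\epsilon$, since its singularity is logarithmic. It remains to integrate $\prod_ad_a^{-(1-\epsilon^2)}$.

Join each link to its nearest neighbour, breaking ties by a fixed ordering of the pairs. This yields a forest in which each edge is used at most twice. There are at most $m^{m+1}$ such patterns. Integrating from the leaves, each edge costs at most

$$\int_{\rho\le1}\rho^{-2+2\epsilon^2}\le C\epsilon^{-2}.$$

Each root other than $e_0$ costs a constant. This proves Eq. (24).

### D. Closing the estimate

Expand the $\Phi$'s in Eq. (23) into terms with one link $e_a$ attached to $x$ and one link $e_b$ attached to $y$. Integrate over the common translation with Eqs. (18) and (19), and then over the relative positions with Eq. (24). The term of level $m$ is at most

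$$D_m\kappa^{m+1}e^{-(m-1)^2/4}\Big[\bar G^{1/2}(A/\beta)^{1/2}W+\frac A\beta W^2L(\rho)\Big].\tag{25}$$

The Gaussian factor makes the sum over $m$ converge for $\kappa\le1$. Since $\bar G\le2\Gamma$, we obtain $|G_j-G_0|\le C\kappa\Gamma$.

Now let $x,y$ be the ends of a link whose cavity of radius $r$ has $j=0$. The factor $L(\rho)$ in Eq. (25) arises only from the terms with $a=b$. In these terms $e_a$ lies outside that cavity, so Eq. (20) replaces $L(\rho)$ by $L(r)$. Moreover $\bar G\le2(A/\beta)L(r)$ by Eq. (21), and $G_0(x,y)=0$. Hence

$$G_j(x,y)\le C\kappa\,\frac A\beta L(r).\tag{26}$$

We remove the assumption (21) by a continuity argument of the kind used in Ref. [21]. Let $M(g)$ be the smallest number that can replace 2 in both inequalities of Eq. (21). In a finite system $M$ is continuous. This is because $G_j$ is Lipschitz in $j$, rescaling $j$ preserves cavities, and the right-hand sides are bounded away from zero.

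We have $M(0)\le1$, and we have just shown that $M(g)\le2$ implies $M(g)\le1+C\kappa$. If $C\kappa_0<1$, then $M$ can never reach 2. Thus Eqs. (12) and (26) hold for all $0\le j\le J_\perp$.

### E. The leading correction

By Eq. (25), the levels $m\ge1$ contribute at most $C\kappa^2\Gamma$. At level 0,

$$K_{j'}(e)=G_{j'}(x,u)G_{j'}(v,y)+G_{j'}(x,v)G_{j'}(u,y)+\sum_\mu\langle s^z(x);s^z(y);s^\mu(u);s^\mu(v)\rangle_{j'}.$$

Replacing $G_{j'}$ by $G_0$ in the first two terms produces $G_1$. By Eqs. (12) and (19), the error is at most $C\kappa^2\Gamma$.

For the cumulant we use Eq. (9). Two of the three cycles contain the edge $uv$. Equation (26) with $r=\beta$ gives $G_{j'}(u,v)\le C\kappa A/\beta$. By Eq. (18), these two cycles contribute at most $C\kappa^{3/2}\Gamma$.

The third cycle is $x\,u\,y\,v$. At least one of $u,v$ is not on the chain of $x$, so Eq. (12) gives

$$[G_{j'}(x,u)G_{j'}(x,v)]^{1/2}\le C\kappa^{1/2}\Gamma(x,e).$$

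The same holds for $y$. By Eq. (19), this cycle contributes at most $C\kappa^2\Gamma$. This proves Eq. (13) and the theorem. ∎

## VII. Summary

We have proved that the spin correlations of unfrustrated coupled $S=\frac12$ Heisenberg chains stay close to those of a single chain whenever $J_\perp A(T)/T$ is below a universal constant. The first interchain correction is given with an error bound. With the established single-chain asymptotics, Schulz's relation becomes an upper bound on $T_N$ up to a constant factor, for any spatial anisotropy. The same asymptotics fix the Weiss temperature of the staggered-field upturn in terms of the interchain exchange.

We have not evaluated the universal constants, so the numbers quoted for SVO are estimates rather than certified bounds. Frustrated interchain exchange and chain breaks, both proposed for BVO [2,5], lie outside the present treatment.
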